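# Sharp bounds for multisolitons and exact long-time regularity of periodic solutions of the half-wave maps equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how strongly solutions of the half-wave maps equation can concentrate. On the real line, the $N$-soliton solution is written in terms of $4N$ free parameters and a complex symmetric matrix with definite imaginary part. It follows that the heights of the poles are majorized, at all times, by the eigenvalues of a Cauchy matrix built from the velocities and widths of the solitons. We also bound the derivatives of every order. All these bounds are attained. On the circle, we introduce conserved quantities which control the analytic and Hölder norms of finite-energy solutions, rational or not. Under a generic nonresonance condition, they give the exact strip of uniform analyticity, and they give the supremum in time of the $C^\alpha$ seminorm, for each $\alpha>1/2$, up to a factor depending only on $\alpha$. Finally, for every $\alpha_0>1/2$ we construct real-analytic data whose orbit is bounded in $C^\alpha$ exactly when $\alpha\le\alpha_0$.

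## 1. Introduction

The half-wave maps (HWM) equation

$$\mathbf m_t=\mathbf m\times H\mathbf m_x,\qquad H\mathbf m(x,t)=\frac1\pi\,P\!\!\int_{-\infty}^{\infty}\frac{\mathbf m(y,t)}{y-x}\,dy, \tag{1.1}$$

for a spin field $\mathbf m\in\mathbb S^2$ is a continuum model of the classical Haldane–Shastry chain [1, 2]. It has a Lax pair [3] and rational solutions

$$\mathbf m=\mathbf m_0+\Bigl(i\sum_{j=1}^N\frac{\mathbf s_j(t)}{x-x_j(t)}+c.c.\Bigr),\qquad \operatorname{Im}x_j>0, \tag{1.2}$$

whose poles and spins obey a constrained spin Calogero–Moser system [4]. Matsuno [5] found a Lax pair for that system, derived an $N$-soliton formula, and observed that collisions cause no phase shifts. His formula requires initial values which solve the constraints. He left two problems for later work: to prove that the poles stay off the real axis, and to treat periodic solutions.

We first recall what has been shown since. Gérard and Lenzmann [6] proved that the poles of a rational solution never reach the real axis. For distinct velocities they also obtained soliton resolution and bounds on all Sobolev norms, with unspecified constants depending on the solution. Ohlmann [7, 8] obtained related formulas and scattering results. On the line, global well-posedness and soliton resolution at the level of $H^{1/2}$ are due to Tang and Tian [9] (with simple spectrum for the resolution) and to Gérard and Lenzmann [10]. On the circle, Gérard and Lenzmann [11] proved global well-posedness and almost periodicity in $H^{1/2}$, and they bounded the higher norms of rational solutions through quasi-periodicity. They note that the known conserved quantities control no Sobolev norm above $H^{1/2}$, and they ask how these norms behave for non-rational data.

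These works do not determine how close the poles can come to the axis, how steep a collision can be, or which periodic solutions remain bounded in spaces of smooth functions. We obtain the following answers.

* On the line, we give a constraint-free $N$-soliton formula (Theorem 1). From it we derive the best possible bounds for the poles (Theorem 2) and the derivatives (Theorem 3) in terms of the velocities and widths alone.
* On the circle, we construct conservation laws which bound the analytic and Hölder norms of any finite-energy solution. For nonresonant solutions the reverse inequalities hold as well (Theorem 4). This characterizes the nonresonant solutions whose Sobolev norms all stay bounded. Every threshold of regularity above $1/2$ occurs for analytic data (Theorem 5).

Several ingredients come from earlier work. The Toeplitz Lax operator and the resolvent form of the solution are taken from [6, 11], and the spinor factorization of residues appears in [7]. Conjugating the shift by the square root of the modulus of a Hankel operator is a device from balanced realizations and inverse spectral theory [12, 13]. For the cubic Szegő equation, Cauchy-type matrices occur in [14, 15], and [15] gives a sufficient condition for uniform analyticity. To our knowledge, Theorems 2–5 are new.

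Section 2 contains the $N$-soliton formula and Section 3 the sharp bounds. Section 4 treats the periodic problem, and Section 5 lists open questions. Two auxiliary statements are proved in Appendices A and B.

## 2. Construction of the $N$-soliton solution

### *2.1. The Lax operator*

A bar denotes complex conjugation, $\top$ the transpose and $*$ the adjoint. Put

$$U=\begin{pmatrix}m_3&m_1+im_2\\ m_1-im_2&-m_3\end{pmatrix},\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{2.1}$$

Then $U^2=|\mathbf m|^2$ and $U\varepsilon=-\varepsilon\bar U$, and (1.1) becomes

$$U_t=\tfrac i2\,[U,HU_x]. \tag{2.2}$$

On the line we rotate the sphere so that $\mathbf m_0=(0,0,1)$, that is, $U(\pm\infty)=J$.

Let $\Pi$ be the orthogonal projection onto the Hardy space $L^2_+$ of $\mathbb C^2$-valued functions with nonnegative frequencies, and let $L^2_-$ be the orthogonal complement. On $L_+^2$ define

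$$Tf=\Pi(Uf),\qquad \Gamma f=(1-\Pi)(Uf),\qquad G=(\Gamma^*\Gamma)^{1/2}=(1-T^2)^{1/2}. \tag{2.3}$$

We use the following standard facts, valid on the line and on the circle [6, 11, 16]. If $\mathbf m$ has finite energy, the Hankel operator $\Gamma$ is Hilbert–Schmidt. It has finite rank exactly when $\mathbf m$ is rational. The space $\mathcal H=(\ker\Gamma)^\perp$ has an orthonormal basis of eigenfunctions of $T$. We call the corresponding eigenvalues $v_j\in(-1,1)$, repeated according to multiplicity, the *velocities*. Finally, $\mathcal H$ is invariant under the backward shift. For a rational map on the line, this means that $\mathcal H$ is a space of rational functions invariant under $f\mapsto xf-\lim_{x\to\infty}xf$.

### *2.2. Solution of the constraints*

Choose distinct velocities $v_j=\cos\theta_j$ with $0<\theta_j<\pi$, widths $\delta_j>0$, positions $y_j\in\mathbb R$ and phases $\varphi_j\in\mathbb R$, for $j=1,\dots,N$. Put

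$$g_j=\sin\theta_j,\quad \kappa_j=\tan\frac{\theta_j}2,\quad w_j=\sqrt{\delta_jg_j},\quad \theta^\pm_{jk}=\frac{\theta_j\pm\theta_k}2,\quad \psi_{jk}=\frac{\varphi_j-\varphi_k}2 .$$

Let $V=\operatorname{diag}(v_j)$ and $G=\operatorname{diag}(g_j)$. These will be the matrices of the operators $T$ and $G$ on $\mathcal H$. Define a $2\times N$ matrix $\Xi=(\xi_1,\dots,\xi_N)$ and a symmetric $N\times N$ matrix $A$ by

$$\xi_j=\sqrt2\,w_j\begin{pmatrix}e^{i\varphi_j/2}\cos(\theta_j/2)\\ e^{-i\varphi_j/2}\sin(\theta_j/2)\end{pmatrix}, \tag{2.4a}$$

$$A_{jj}=y_j+v_jt-i\delta_j,\qquad A_{jk}=-w_jw_k\Bigl(\frac{\sin\psi_{jk}}{\sin\theta^-_{jk}}+i\,\frac{\cos\psi_{jk}}{\sin\theta^+_{jk}}\Bigr)\quad(j\ne k). \tag{2.4b}$$

**Proposition 1.** *Fix the velocities and $t$. A pair of matrices $(A,\Xi)$, in which $\Xi$ has no zero column, has the form (2.4) if and only if*

$$J\Xi=\Xi V+\varepsilon\bar\Xi G,\qquad AV-VA=i\,\Xi^\top\varepsilon\,\Xi,\qquad \bar AG-GA=i\,\Xi^*\Xi. \tag{2.5}$$

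**Proof.** For $\xi_j=(a,b)^\top$, the first equation says $b=\kappa_j\bar a$. This is (2.4a), and it gives

$$\xi_j^\top\varepsilon\xi_k=2w_jw_k(-\cos\psi_{jk}\sin\theta^-_{jk}+i\sin\psi_{jk}\sin\theta^+_{jk}),$$

$$\xi_j^*\xi_k=2w_jw_k(\cos\psi_{jk}\cos\theta^-_{jk}-i\sin\psi_{jk}\cos\theta^+_{jk}).$$

Since $v_k-v_j=2\sin\theta^+_{jk}\sin\theta^-_{jk}$, the second equation is equivalent to the formula for $A_{jk}$ with $j\neq k$. The diagonal of the third equation says $\operatorname{Im}A_{jj}=-\delta_j$. Its other entries hold automatically, because $g_k-g_j=-2\cos\theta^+_{jk}\sin\theta^-_{jk}$ and $g_j+g_k=2\sin\theta^+_{jk}\cos\theta^-_{jk}$. $\square$

The estimates below depend on the Cauchy matrix

$$K_{jk}=\frac{w_jw_k}{\sin\theta_{jk}^+}=\frac{2\sqrt{\delta_j\delta_k\kappa_j\kappa_k}}{\kappa_j+\kappa_k}. \tag{2.6}$$

It is the Gram matrix of the functions $h_j(\tau)=\sqrt{2\delta_j\kappa_j}\,e^{-\kappa_j\tau}$ in $L^2(0,\infty)$, so it is positive definite. Cauchy's determinant formula gives

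$$(K^{-1})_{jk}=\frac{b_jb_k}{\delta_j\delta_k}K_{jk},\qquad b_j=\prod_{l\ne j}\frac{\kappa_j+\kappa_l}{\kappa_j-\kappa_l}=\prod_{l\neq j}\frac{\sin\theta^+_{jl}}{\sin\theta^-_{jl}}. \tag{2.7}$$

With $E=\operatorname{diag}(e^{i\varphi_j/2})$, formula (2.4b) yields

$$Y:=\frac{A^*-A}{2i}=(K_{jk}\cos\psi_{jk})=\frac12\,(EKE^*+E^*KE)>0. \tag{2.8}$$

In particular, the spectrum of $A$ lies in the open lower half-plane.

### *2.3. The $N$-soliton formula*

For real $x$ put

$$R=(x-A)^{-1},\qquad \Phi=(\Phi_1,\dots,\Phi_N)=\Xi R,\qquad M=\Xi R\,\Xi^\top,$$

$$U=J+iM\varepsilon+i\varepsilon\bar M . \tag{2.9}$$

Since $M$ is symmetric, $U$ is Hermitian and traceless.

**Proposition 2.** *The triple $(U,R,\Phi)$ satisfies the same relations as $(J,A,\Xi)$:*

$$U\Phi=\Phi V+\varepsilon\bar\Phi G,\qquad RV-VR=i\,\Phi^\top\varepsilon\,\Phi,\qquad \bar RG-GR=i\,\Phi^*\Phi. \tag{2.10}$$

*Moreover $U^2=1$, and the functions $e_j=\Phi_j/\sqrt{2\pi g_j}$ form an orthonormal basis of $\mathcal H$ with $Te_j=v_je_j$. The same holds for $N=\infty$, provided that $\sum\delta_jg_j<\infty$ and $A$ is bounded on $\ell^2$ with spectrum in the open lower half-plane.*

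**Proof.** By (2.5) and $\Xi=\Phi(x-A)$,

$$U\Xi=\Xi V+\varepsilon\bar\Xi G+\Phi(AV-VA)+\varepsilon\bar\Phi(\bar AG-GA)=(\Phi V+\varepsilon\bar\Phi G)(x-A).$$

This is the first relation. The others follow from $RV-VR=R(AV-VA)R$ and $\bar RG-GR=\bar R(\bar AG-GA)R$.

The vectors $\Phi_j$ and $\varepsilon\bar\Phi_j$ are orthogonal in $\mathbb C^2$ and have equal length. Hence $|U\Phi_j|=|\Phi_j|$. As $\Phi\ne0$ and $U^2$ is scalar, $U^2=1$.

We have $\Phi_j\in L^2_+$ and $\varepsilon\bar\Phi_j\in L^2_-$, so $T\Phi_j=v_j\Phi_j$. The third relation gives

$$|\Phi_j|^2=-2g_j\operatorname{Im}R_{jj}, \tag{2.11}$$

and a contour integration gives $\|\Phi_j\|^2=2\pi g_j$. By the resolvent identity, the integral kernel of $U\Pi-\Pi U=\Gamma-\Gamma^*$ is

$$\frac{U(x)-U(y)}{2\pi i\,(y-x)}=\frac1{2\pi}\bigl(\Phi(x)\Phi(y)^\top\varepsilon+\varepsilon\bar\Phi(x)\Phi(y)^*\bigr). \tag{2.12}$$

The first term annihilates $L^2_+$. Thus $\Gamma f=0$ whenever $f\in L_+^2$ is orthogonal to every $\Phi_j$, so the $e_j$ span $\mathcal H$. For $N=\infty$, the operator $\Xi$ is Hilbert–Schmidt and each step remains valid. $\square$

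**Theorem 1.** *For every choice of the parameters, the formulas*

$$m_1+im_2=i\,(M_{11}+\bar M_{22}),\qquad m_3=1+2\operatorname{Im}M_{12} \tag{2.13}$$

*define a global smooth solution of (1.1). Its poles $x_j$ in the upper half-plane are the zeros of the tau-function $f_N=\det(x-\bar A)$, and*

$$x_j=v_jt+y_j+i\delta_j+O(1/t),\qquad t\to\pm\infty. \tag{2.14}$$

*Conversely, every nonconstant rational solution with distinct velocities and $\mathbf m_0=(0,0,1)$ has this form.*

**Proof.** Formula (2.13) is (2.9) in components. Put $n_j=\Phi_j\Phi_j^\top\varepsilon$. We have $M_x=-\Phi\Phi^\top$ and $M_t=\Phi V\Phi^\top$, and $H$ acts on $L^2_+$ as multiplication by $i$. Hence

$$U_t=i\sum_jv_j(n_j-n_j^*),\qquad U_x=-i\sum_j(n_j-n_j^*),\qquad HU_x=\sum_j(n_j+n_j^*). \tag{2.15}$$

Since $-\operatorname{Im}R=R^*YR>0$, (2.11) shows that $\Phi_j$ never vanishes. In the orthonormal basis $\Phi_j/|\Phi_j|$, $\varepsilon\bar\Phi_j/|\Phi_j|$ we have, in terms of the Pauli matrices,

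$$U=v_j\sigma_3+g_j\sigma_1,\qquad n_j+n_j^*=-|\Phi_j|^2\sigma_1,\qquad i(n_j-n_j^*)=|\Phi_j|^2\sigma_2. \tag{2.16}$$

Therefore $\frac i2[U,n_j+n_j^*]=iv_j(n_j-n_j^*)$. Summing over $j$ gives (2.2).

Next we check that no pole cancels. Suppose $M$ is regular at $\lambda$. Since $M(x)-M(y)=(y-x)\Phi(x)\Phi(y)^\top$ and the $\Phi_j$ are linearly independent, $\Phi$ is regular at $\lambda$. But if $Au=\lambda u$ with $u\neq0$, the nonzero function $\Phi u=\Xi u/(x-\lambda)$ has a pole there. So every eigenvalue of $A$ is a pole of $M$.

First-order perturbation theory for $\bar A/t=V+O(1/t)$ gives (2.14). The converse is proved in Appendix A. $\square$

**Remark 1.** The eigenprojections of $A$ tend to the coordinate projections as $t\to\pm\infty$. Thus the solution splits into the $N$ one-soliton solutions with parameters $(v_j,\delta_j,y_j,\varphi_j)$, without phase shifts, as found in [5, 6, 8]. The parameters in the bounds below can therefore be read off from the incoming solitons.

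## 3. Sharp bounds for the $N$-soliton solution

We say that an *in-phase collision* occurs at $(x,t)$ if $y_j+v_jt=x$ for all $j$ and all $\varphi_j$ agree modulo $2\pi$. Adding $2\pi$ to one phase does not change $M$, so we may then take the phases equal. In that case $A=x-iK$. Such a collision can be arranged for any velocities and widths.

### *3.1. Location of the poles*

**Theorem 2.** *Let $0<\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $K$, and let $\eta_1\le\dots\le\eta_N$ be the imaginary parts of the zeros of $f_N$. For all times, positions and phases,*

$$\eta_1+\dots+\eta_r\ \ge\ \lambda_1+\dots+\lambda_r\qquad(r=1,\dots,N), \tag{3.1}$$

*with equality for $r=N$. In particular, $\lambda_1\le\operatorname{Im}x_j(t)\le\lambda_N$. At an in-phase collision, equality holds for every $r$.*

**Proof.** By Schur's triangularization there is an orthonormal basis $u_1,\dots,u_N$ such that the numbers $u_j^*Au_j$ are the eigenvalues of $A$, in any prescribed order. Thus we may assume $\eta_j=u_j^*Yu_j$. By (2.8),

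$$\sum_{j\le r}\eta_j=\frac12\sum_{j\le r}(E^*u_j)^*K(E^*u_j)+\frac12\sum_{j\le r}(Eu_j)^*K(Eu_j).$$

By Ky Fan's minimum principle [17], each sum on the right is at least $\lambda_1+\dots+\lambda_r$. For $r=N$ both equal $\operatorname{tr}K$. At an in-phase collision the zeros of $f_N$ are $x+i\lambda_j$. $\square$

For example, two solitons of equal width $\delta$ have

$$\lambda_1=\delta\,\frac{(\sqrt{\kappa_1}-\sqrt{\kappa_2})^2}{\kappa_1+\kappa_2}. \tag{3.2}$$

So a slow overtaking collision can bring a pole within a distance of order $\delta(v_1-v_2)^2$ of the real axis, although both solitons emerge unchanged.

### *3.2. Derivatives*

The in-phase collision maximizes every entry of the resolvent simultaneously.

**Proposition 3.** *For all real $x,t$ and all $j,k$, we have $|R_{jk}|\le|(K^{-1})_{jk}|$.*

**Proof.** Put $\mu_{jj}=1$ and

$$\mu_{jk}=\Bigl(\cos^2\psi_{jk}+\sin^2\psi_{jk}\,\frac{\sin^2\theta^+_{jk}}{\sin^2\theta^-_{jk}}\Bigr)^{1/2}\ge1\qquad(j\ne k).$$

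Then $|A_{jk}|=\mu_{jk}K_{jk}$ for $j\neq k$. We claim that for every $u\in\mathbb C^N$,

$$u^*Yu\ \ge\ \delta_jb_j^{-2}\mu_{jk}^2\,|u_j|^2. \tag{3.3}$$

Indeed, the addition formula for the cosine gives

$$u^*Yu=\Bigl\|\sum_lu_l\cos\psi_{lk}\,h_l\Bigr\|^2+\Bigl\|\sum_{l\ne k}u_l\sin\psi_{lk}\,h_l\Bigr\|^2 .$$

The squared distance from $h_j$ to the span of the other $h_l$ is $1/(K^{-1})_{jj}=\delta_jb_j^{-2}$. When $h_k$ is left out, as in the second sum, the factor with $l=k$ disappears from $b_j$. This proves (3.3).

We also need an elementary observation. Let $B$ be an invertible matrix with $|u^*Bu|\ge c|u_j|^2$ for all $u$, and let $\mathbf 1_j$ be the $j$th coordinate vector. Taking $u=B^{-1}\mathbf 1_j$ gives $c|u_j|^2\le|u_j|$, that is,

$$|(B^{-1})_{jj}|\le 1/c. \tag{3.4}$$

With $B=x-A$, (3.3) and (3.4) give $|R_{jj}|\le b_j^2/\delta_j=(K^{-1})_{jj}$.

For $j\ne k$ we exchange the roles of $A$ and $R$. Fix $(x,t)$ and choose $\Omega\in SU(2)$ with $\Omega U\Omega^*=J$. Since $\Omega^\top\varepsilon\Omega=\varepsilon$ and $\varepsilon\bar\Omega=\Omega\varepsilon$, (2.10) shows that $(R,\Omega\Phi)$ satisfies (2.5). By Proposition 1, $R$ has the form (2.4b) with the same velocities and with new widths, positions and phases, which we mark by a tilde. Applying (3.3) and (3.4) to $B=R$ gives

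$$\delta_j\le|(x-A)_{jj}|\le\frac{b_j^2}{\tilde\delta_j\,\tilde\mu_{jk}^2},$$

and likewise with $j$ and $k$ interchanged. Hence

$$|R_{jk}|=\tilde\mu_{jk}\sqrt{\frac{\tilde\delta_j\tilde\delta_k}{\delta_j\delta_k}}\;K_{jk}\le\frac{|b_jb_k|}{\tilde\mu_{jk}\,\delta_j\delta_k}K_{jk}\le|(K^{-1})_{jk}|.\qquad\square$$

**Theorem 3.** *The $N$-soliton solution satisfies*

$$|\mathbf m_x(x,t)|\ \le\ 2\sum_{j=1}^N\frac{\sqrt{1-v_j^2}}{\delta_j}\prod_{k\ne j}\Bigl(\frac{\kappa_j+\kappa_k}{\kappa_j-\kappa_k}\Bigr)^2,\qquad \kappa_j=\sqrt{\frac{1-v_j}{1+v_j}}. \tag{3.5}$$

*Equality holds if and only if an in-phase collision occurs at $(x,t)$. Moreover, for every $n\ge1$,*

$$|\partial_x^n\mathbf m|^2+|H\partial_x^n\mathbf m|^2\le4(n!)^2\operatorname{tr}\bigl(K^{-n}GK^{-n}G+K^{-n-1}GK^{1-n}G\bigr), \tag{3.6}$$

*with equality at an in-phase collision.*

**Proof.** By (2.15), (2.16), (2.11) and Proposition 3,

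$$|\mathbf m_x|=\|U_x\|\le\sum_j|\Phi_j|^2=-2\sum_jg_j\operatorname{Im}R_{jj}\le2\sum_jg_j(K^{-1})_{jj}.$$

This is (3.5).

At an in-phase collision, a rotation about $\mathbf m_0$ makes all phases zero. Then $\Xi$ is real, $R=-iK^{-1}$, and $\Phi$ is purely imaginary. Every symmetric $2\times2$ matrix $C$ satisfies $C\varepsilon+\varepsilon C=(\operatorname{tr}C)\varepsilon$. Therefore $U_x=i\varepsilon\sum_j|\Phi_j|^2$, and equality holds.

Conversely, suppose equality holds. Then $R_{11}=-i(K^{-1})_{11}$, so $u=R\mathbf 1_1$ satisfies

$$u^*Yu=-\operatorname{Im}R_{11}=|u_1|^2/(K^{-1})_{11}.$$

By (2.8) and the equality case of the Cauchy–Schwarz inequality, both $Eu$ and $E^*u$ are multiples of $K^{-1}\mathbf 1_1$. This vector has no zero entry, by (2.7). So $E^2$ is scalar and we may take the phases equal. Then $u=-iK^{-1}\mathbf 1_1$, and $(x-A)u=\mathbf 1_1$ reduces to $(x-y_j-v_jt)u_j=0$ for all $j$. The collision is therefore in phase.

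For (3.6), note that $\partial_x^nM=(-1)^nn!\,\Phi R^{n-1}\Phi^\top$. With $Q=\Phi^*\Phi$ and the Frobenius norm,

$$|\partial_x^n\mathbf m|^2+|H\partial_x^n\mathbf m|^2=2\|\partial_x^nM\|_F^2=2(n!)^2\operatorname{tr}\bigl(\bar R^{\,n-1}QR^{n-1}\bar Q\bigr).$$

By (2.10), $|Q_{jk}|\le(g_j+g_k)|R_{jk}|$. Expand the trace and apply Proposition 3 to each factor. By (2.7), the matrix with entries $|(K^{-1})_{jk}|$ is conjugate to $K^{-1}$ by a diagonal matrix of signs. The trace is therefore at most

$$\operatorname{tr}\Bigl[\bigl(K^{1-n}(K^{-1}G+GK^{-1})\bigr)^2\Bigr],$$

with equality when $R=-iK^{-1}$. Expanding the square gives (3.6). $\square$

## 4. Periodic solutions

### *4.1. Conservation laws*

Let $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$, so that $H$ is the Fourier multiplier $i\operatorname{sgn}n$. Put $z=e^{ix}$, and let $S$ be multiplication by $z$ on $L^2_+$. The inner product is normalized and linear in its first argument. In this section $\mathbf m$ is nonconstant, has finite energy, and need not be rational.

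We use the following result of Gérard and Lenzmann [11, Theorems 2.1, 2.2 and Section 3.2]. The flow of (2.2) on rational data extends uniquely to a continuous flow on $H^{1/2}(\mathbb T;\mathbb S^2)$. Write $T=T(0)$, and let $W(t)f$ be the function whose $n$th Fourier coefficient is the mean of $(e^{-itT}S^*)^nf$, for $n\geq0$. Then $W=W(t)$ is unitary on $L^2_+$ and

$$T(t)=WTW^*,\qquad W^*S^*W=e^{-itT}S^*. \tag{4.1}$$

The second identity is immediate from the definition of $W$. The result is stated in [11] for matrix-valued functions, on which the operators act column by column. A *solution* will mean a trajectory of this flow.

Let $P_s$ be the spectral projection of $G$ for $[s,\infty)$, where $s>0$. Define $\rho\geq0$ and $\nu(s)\in[0,\infty]$ as the least constants in the inequalities

$$S^*GS\le\rho^2G,\qquad GP_s\le\nu(s)\,(G-S^*GS), \tag{4.2}$$

and put

$$\Lambda_\alpha=\sup_{s>0}\ s\,\nu(s)^\alpha\qquad(\alpha>0). \tag{4.3}$$

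**Proposition 4.** *We have $S^*GS\le G$, so $\rho\le1$. The quantities $\rho$, $\nu(s)$ and $\Lambda_\alpha$ are constants of motion.*

**Proof.** From $\Gamma Sf=(1-\Pi)(z\Gamma f)$ we get $S^*G^2S\le G^2$. Hence $(S^*GS)^2\le S^*G^2S\le G^2$, and the square root is operator monotone. By (4.1), the unitary operator $We^{-itT}$ conjugates the pair $(G,S^*GS)$ at time $0$ to the same pair at time $t$. $\square$

The symmetric matrix $A$ has the following periodic counterpart.

**Proposition 5.** *There is an orthonormal basis $(e_j)$ of $\mathcal H$, with $Te_j=v_je_j$ and $Ge_j=g_je_j$, and a contraction $Z$ on $\mathcal H$ whose matrix in this basis is symmetric, such that*

$$S^*G^{1/2}=G^{1/2}Z\ \text{ on }\mathcal H,\qquad S^*GS=G^{1/2}ZZ^*G^{1/2}. \tag{4.4}$$

*Consequently $\rho=\|Z\|$, and $\nu(s)$ is the least constant in $P_s\le\nu(s)(1-ZZ^*)$. Moreover,*

$$\|\Gamma S^{2n}\|\le\|S^{*n}GS^n\|. \tag{4.5}$$

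**Proof.** Let $\{f,h\}$ be the mean of $zf^\top\varepsilon h$. This form vanishes on $L^2_+\times L^2_+$ and on $L^2_-\times L^2_-$, and it pairs $L^2_+$ isometrically with $L^2_-$. Also $\{Uf,h\}=-\{f,Uh\}$. For $f,h\in L^2_+$ put

$$\omega(f,h)=\{f,Uh\}=\{f,\Gamma h\}.$$

The form $\omega$ is symmetric because $\varepsilon U$ is. It satisfies $\omega(Sf,h)=\omega(f,Sh)$ and $\sup_{\|f\|=1}|\omega(f,h)|=\|Gh\|$. Furthermore,

$$\omega(Tf,h)-\omega(f,Th)=\{Tf,\Gamma h\}+\{\Gamma f,Th\}=\{Uf,Uh\}=-\{f,h\}=0.$$

So different eigenspaces of $T$ are $\omega$-orthogonal. Takagi's factorization [17], applied in each eigenspace contained in $\mathcal H$, gives an orthonormal eigenbasis with

$$\omega(f,h)=\sum_jg_j\langle f,e_j\rangle\langle h,e_j\rangle .$$

Hence $|\omega(f,S^{2n}h)|=|\omega(S^nf,S^nh)|\le\|G^{1/2}S^nf\|\,\|G^{1/2}S^nh\|$, which proves (4.5).

By Proposition 4, the rule $Z^*G^{1/2}f=G^{1/2}Sf$ defines a contraction on $\mathcal H$, and (4.4) follows. Its adjoint $Z$ has entries $Z_{jk}=\overline{\omega(Se_j,e_k)}/\sqrt{g_jg_k}$, which are symmetric. $\square$

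### *4.2. Exact regularity of the orbit*

Put

$$[\mathbf m]_\alpha=\sup_{n\ge0}\,(n+1)^\alpha\|\Gamma S^n\|,\qquad a_n=\sup_{t\in\mathbb R}\|\Gamma(t)S^n\| .$$

By the Nehari–Page theorem, $\|\Gamma S^n\|$ is the distance in $L^\infty$ from $z^nU$ to $H^\infty$ [16]. Since $U$ is Hermitian, a Littlewood–Paley decomposition shows that $[\mathbf m]_\alpha$ is equivalent to the seminorm of the Hölder–Zygmund space $C^\alpha=B^\alpha_{\infty,\infty}$.

Let $r_*\geq0$ be the supremum of those $r$ for which $\mathbf m(\cdot,t)$ extends holomorphically to $|\operatorname{Im}x|<r$ with a bound independent of $t$. The inequalities

$$\|\hat U(-n-1)\|\le\|\Gamma S^n\|\le\sum_{k>n}\|\hat U(-k)\|$$

give $e^{-r_*}=\limsup a_n^{1/n}$.

We call a solution *nonresonant* if its velocities, listed with multiplicity, are linearly independent over $\mathbb Q$. Our main result on the circle is the following.

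**Theorem 4.** *There are constants $C_\alpha$, depending only on $\alpha$, with the following properties.*

*(i) Every finite-energy solution satisfies $a_n\le\rho^n$ and*

$$\sup_{t}\,[\mathbf m(t)]_\alpha\le C_\alpha\Lambda_\alpha\qquad(\alpha>0). \tag{4.6}$$

*(ii) Every nonresonant solution satisfies*

$$r_*=-\log\rho, \tag{4.7}$$

$$C_\alpha^{-1}\Lambda_\alpha\le\sup_t\,[\mathbf m(t)]_\alpha\le C_\alpha\Lambda_\alpha\qquad(\alpha>1/2). \tag{4.8}$$

*In particular, a nonresonant solution is bounded in every Sobolev space if and only if $\nu(s)=O(s^{-\epsilon})$ as $s\to0$ for every $\epsilon>0$.*

The lower bounds use two facts about operators $D$ which are diagonal in the basis $(e_j)$. The second is a form of the observation, known in robust control, that the structured singular value of a complex symmetric matrix equals its norm.

**Proposition 6.** *(a) Assume nonresonance. Let $f,h\in\mathcal H$, let $p$ be a polynomial, and put $F(D)=\langle p(DS^*)f,h\rangle$. Then $|F(D)|\le\sup_t|F(e^{-itT})|$ for every diagonal contraction $D$.*

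*(b) Let $B$ be a bounded operator on $\mathcal H$ with symmetric matrix, and let $0<r<\|B\|$. There are a diagonal $D$ with $\|D\|<1$ and a finite linear combination $u\ne0$ of the $e_j$ such that $DBu=ru$.*

**Proof.** (a) Entrywise convergence of diagonal contractions implies strong convergence, so $F$ is continuous in the product topology. It is also a polynomial in each entry of $D$. By the maximum principle, we can move the entries to the unit circle one at a time without decreasing $|F|$. In the limit we obtain a unitary diagonal $D'$ with $|F(D)|\le|F(D')|$. By Kronecker's approximation theorem, $D'$ is an entrywise limit of operators $e^{-itT}$.

(b) Choose a finite principal submatrix $B_0$ of norm $r_0>r$. Takagi's factorization gives $u\ne0$ with $B_0u=r_0\bar u$. Put $D_{jj}=ru_j/(r_0\bar u_j)$ where $u_j\ne0$, and $D_{jj}=0$ elsewhere. $\square$

**Proof of Theorem 4.**

*Step 1: upper bounds.* By Proposition 4 it suffices to argue at one time. Since $\|G\|\le1$,

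$$\|\Gamma S^n\|=\|GS^n\|\le\|G^{1/2}S^n\|\le\rho^n .$$

Now suppose $\Lambda_\alpha<\infty$, and put $\beta_n=\|S^{*n}GS^n\|$. For a unit vector $f$, the numbers $c_l=\langle GS^lf,S^lf\rangle$ are nonincreasing. From $G\le s+GP_s$ and (4.2),

$$c_l\le s+\nu(s)(c_l-c_{l+1}).$$

Averaging over $k\le l<k+n$ gives

$$\beta_{k+n}\le s+\frac{\nu(s)}n\,\beta_k . \tag{4.9}$$

We have $\nu(\beta_0)\ge1$, because $\beta_0=\|G\|$ is an eigenvalue of $G$. Hence $\beta_0\le\Lambda_\alpha$.

Suppose $\beta_k\le2^{-l}\beta_0$. Choose $s=2^{-l-2}\beta_0$ and $n=\lceil4(\Lambda_\alpha/s)^{1/\alpha}\rceil$ in (4.9). Then $\beta_{k+n}\le2^{-l-1}\beta_0$. These values of $n$ grow geometrically with $l$, so

$$\beta_n\le2^{-l}\beta_0\quad\text{whenever}\quad n\ge C_\alpha(2^l\Lambda_\alpha/\beta_0)^{1/\alpha}.$$

Thus $(n+1)^\alpha\beta_n\le C_\alpha\Lambda_\alpha$ with a new constant. Since $\|\Gamma S^n\|$ is nonincreasing, (4.5) gives (4.6).

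*Step 2: the exact strip.* From now on assume nonresonance. By (4.1),

$$\|(e^{-itT}S^*)^nG\|=\|S^{*n}G(t)\|\le a_n .$$

Proposition 6(a) then gives $\|(DS^*)^nG\|\le a_n$ for every diagonal contraction $D$.

Let $0<r<\rho$. Proposition 6(b) provides $D$ and $u$ with $DZu=ru$. By (4.4), $f=G^{1/2}u$ satisfies $DS^*f=rf$. Since $u$ is a finite combination of the $e_j$, we can write $f=Gh$. Hence $r^n\|f\|\le a_n\|h\|$ for all $n$. Together with Step 1, this proves $a_n^{1/n}\to\rho$ and therefore (4.7).

*Step 3: a bound in the Wiener algebra.* Let $\alpha>1/2$ and suppose $a_*=\sup_t[\mathbf m(t)]_\alpha<\infty$. Fix $s$ with $P=P_s\ne0$, and put $L=(a_*/s)^{1/\alpha}\ge1$.

Let $f\in\operatorname{Ran}P$ be a unit vector and put $f_t=W(t)f$. Then $f_t$ is the image under $G(t)$ of a vector of norm at most $1/s$. So

$$\|S^{*n}f_t\|\le\min(1,a_n/s)\le\min\bigl(1,(L/n)^\alpha\bigr).$$

The Cauchy–Schwarz inequality on dyadic blocks gives

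$$\sum_{n\ge0}|\hat f_t(n)|\le1+\sum_{k\ge0}2^{k/2}\min\bigl(1,(2^{-k}L)^\alpha\bigr)\le(c_\alpha L)^{1/2},$$

where $c_\alpha\geq1$ is finite because $\alpha>1/2$. For two such vectors $f,h$ it follows that

$$\sum_{n\ge1}|\langle(e^{-itT}S^*)^nf,h\rangle|=\sum_{n\ge1}|\langle S^{*n}f_t,h_t\rangle|\le c_\alpha L .$$

Applying Proposition 6(a) to the partial sums, we obtain

$$\Bigl\|P\sum_{n\ge1}(DS^*)^nP\Bigr\|\le c_\alpha L\qquad\text{for all diagonal }D\text{ with }\|D\|<1. \tag{4.10}$$

*Step 4: the lower bound in (4.8).* Put $\eta=1/(2c_\alpha L)$ and $\Theta=1+\eta P$. We claim that the symmetric matrix $B=\Theta^{1/2}Z\Theta^{1/2}$ has norm at most $1$.

If not, Proposition 6(b) gives $DBu=u$ with $\|D\|<1$ and $u\ne0$. By (4.4), the nonzero vector $f=G^{1/2}\Theta^{-1/2}u$ satisfies $DS^*\Theta f=f$. Equivalently,

$$f=\eta\sum_{n\ge1}(DS^*)^nPf .$$

Thus $Pf\ne0$, while (4.10) gives $\|Pf\|\le\frac12\|Pf\|$. This contradiction proves the claim.

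It follows that

$$ZZ^*\le Z\Theta Z^*\le\Theta^{-1}=1-\frac\eta{1+\eta}P .$$

By Proposition 5, $\nu(s)\le1+1/\eta\le3c_\alpha L$. Therefore $s\,\nu(s)^\alpha\le(3c_\alpha)^\alpha a_*$, which proves (4.8). The last assertion of the theorem follows because the Sobolev and Hölder norms define the same bounded subsets of $C^\infty(\mathbb T)$. $\square$

**Remark 2.** For rational periodic solutions, part (i) gives $\operatorname{Im}x_j(t)\ge-\log\rho$. In the nonresonant case this is exact:

$$\inf_t\min_j\operatorname{Im}x_j(t)=-\log\rho .$$

Indeed, $\exp(-\min_j\operatorname{Im}x_j(t))=\lim_n\|\Gamma(t)S^n\|^{1/n}$ is the spectral radius of the finite matrix $e^{-itT}Z$. Takagi's factorization gives a unitary diagonal $D$ for which $DZ$ has the eigenvalue $\rho$, and $e^{-itT}$ comes arbitrarily close to $D$.

**Remark 3.** Some hypothesis is needed in part (ii). For the stationary solution $\mathbf m=(\cos2x,\sin2x,0)$, the operator $G$ is the projection onto the span of $(1,0)^\top$ and $(z,0)^\top$. Hence $\rho=1$, although $r_*=\infty$. Here the velocity $0$ is double.

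### *4.3. Genericity and examples*

**Proposition 7.** *The nonresonant maps contain a dense $G_\delta$ subset of $C^\infty(\mathbb T;\mathbb S^2)$.*

This is proved in Appendix B. We now combine Theorem 4 with the formula of Section 2 for $N=\infty$.

**Theorem 5.** *For every $\alpha_0\in(1/2,\infty)$ there is a real-analytic initial datum on $\mathbb T$ such that*

$$\sup_t\|\mathbf m(t)\|_{C^\alpha}<\infty\iff\alpha\le\alpha_0 .$$

*There is also a non-rational solution with $r_*>0$.*

**Proof.** We treat both statements together by allowing $\alpha_0=\infty$. Let $q>0$ be small and put $\gamma_l=q^{1+l/(2\alpha_0)}$ for $l\ge1$. In (2.4) take $N=\infty$, $t=0$, $\delta_j=1$, $\varphi_j=0$, $y_j=(-1)^j$ and

$$q^l\le\kappa_{2l}\le2q^l,\qquad \gamma_l\le\frac{\kappa_{2l-1}}{\kappa_{2l}}-1\le2\gamma_l .$$

Choosing the $\kappa_j$ one at a time outside countable sets, we make the velocities linearly independent over $\mathbb Q$.

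Here $A=\operatorname{diag}(y_j)-iK$. The entries of $K$ linking the $l$th pair of indices to the $l'$th are $O(q^{|l-l'|/2})$. By Schur's test, $A$ is bounded, and as $q\to0$ the operator $A+i$ converges in norm to a direct sum of copies of

$$\begin{pmatrix}-1&-i\\-i&1\end{pmatrix}.$$

This matrix has square zero. So for small $q$, which we now fix, the spectrum of $A$ lies near $-i$. Proposition 2 then gives a sphere-valued map with velocities $v_j$ which is real-analytic on $\mathbb R\cup\{\infty\}$.

Transfer this map to the circle by $z=(x-i)/(x+i)$, and use it as the initial datum. The unitary operator $f\mapsto f(z(x))/(\sqrt\pi(x+i))$ identifies the two Hardy spaces and the operators (2.3). It turns $S$ into multiplication by $(x-i)/(x+i)$. Hence

$$S^*\Phi=\Phi+2i\,\frac{\Phi(x)-\Phi(i)}{x-i}=\Phi\,(A+i)(A-i)^{-1}.$$

Since $\Phi_j=\sqrt{2\pi}\,G^{1/2}e_j$, the matrix of $Z$ in the basis of Proposition 2 is $(A+i)(A-i)^{-1}$. This matrix is symmetric, and

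$$1-Z^*Z=4\,(A^*+i)^{-1}K(A-i)^{-1}. \tag{4.11}$$

Complex conjugation interchanges $Z^*Z$ and $ZZ^*$. So $4\nu(s)$ is the least constant $c$ in $\|P_s(A-i)u\|^2\le c\,u^*Ku$.

Let $c(s)$ be the least constant in $\|P_su\|^2\le c\,u^*Ku$. From $|y_j-i|=\sqrt2$ and $\|Ku\|^2\le\|K\|\,u^*Ku$ we get

$$\bigl|\,2\sqrt{\nu(s)}-\sqrt{2c(s)}\,\bigr|\le\|K\|^{1/2}.$$

Applying (2.7) to the finite sections of $K$ gives

$$\max_{g_j\ge s}b_j^2\le c(s)\le\sum_{g_j\ge s}b_j^2,$$

where $b_j$ is now an infinite product. For $j$ in the $l$th pair, $g_j\asymp q^l$ and $b_j^2\asymp\gamma_l^{-2}$.

If $\alpha_0<\infty$, it follows that $\nu(s)$ is finite and $\nu(s)\asymp s^{-1/\alpha_0}$ as $s\to0$. Thus $\Lambda_\alpha<\infty$ exactly for $\alpha\le\alpha_0$, and Theorem 4 gives the first statement.

If $\alpha_0=\infty$, the $b_j$ are bounded. By (2.7), the finite sections of $K$ have uniformly bounded inverses, so $K\ge c>0$. Then (4.11) gives $\rho<1$, and Theorem 4 gives $r_*>0$. The solution is not rational because $\Gamma$ has infinite rank. $\square$

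## 5. Concluding remarks

In the eigenbasis of the Lax operator, weighted by $G^{1/2}$, the matrix which carries the poles is complex symmetric. On the line, its imaginary part is an average of two unitary conjugates of a Cauchy matrix, and this gives the optimal bounds of Section 3. On the circle, the flow multiplies it by a diagonal unitary matrix. Its symmetry then forces a nonresonant orbit to realize the bounds given by the conservation laws. We close with some questions which these arguments do not settle.

1. Theorems 2 and 3 assume distinct velocities. By (3.2), they have no version that is uniform as velocities merge. It would be useful to find sharp bounds for collisions of the traveling waves of higher degree classified in [2].

2. For resonant periodic solutions we have only upper bounds. An exact formula would have to account for the subtorus which the orbit fills.

3. The lower bound in (4.8) is proved for $\alpha>1/2$. We do not know whether it holds for smaller $\alpha$, or whether there is a two-sided estimate for a single Sobolev norm.

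4. When $\Lambda_\alpha=\infty$ for a nonresonant solution and $\alpha>1/2$, Theorem 4 shows that the supremum of the $C^\alpha$ norm is infinite. It gives no rate of growth, and it does not address persistence of smoothness on finite time intervals.

## Appendix A. Proof of the converse in Theorem 1

Let $U$ be rational, with $U(\pm\infty)=J$ and distinct velocities $v_1,\dots,v_N$. Let $e$ be a normalized eigenfunction of $T$ with eigenvalue $v=v_j$, and write $g=g_j$.

From $Ue=ve+\Gamma e$ and $U^2=1$ we get $U\Gamma e=g^2e-v\Gamma e$. So $h=\varepsilon\overline{\Gamma e}\in L^2_+$ satisfies $Uh=vh-g^2\varepsilon\bar e$, and hence $Th=vh$. The eigenvalue is simple and $\|h\|=g$. After changing the phase of $e$ we may therefore assume $h=-ge$, that is, $\Gamma e=g\,\varepsilon\bar e$.

Normalize every $e_j$ in this way and put $\Phi_j=\sqrt{2\pi g_j}\,e_j$. Then

$$U\Phi=\Phi V+\varepsilon\bar\Phi G, \tag{A.1}$$

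and (2.12) holds, because both of its sides are the kernel of $\Gamma-\Gamma^*$. Let $\Xi=\lim_{x\to\infty}x\Phi$. Multiplying (2.12) by $y$ and letting $y\to\infty$ gives

$$U-J=i\,\Phi\,\Xi^\top\varepsilon+i\,\varepsilon\bar\Phi\,\Xi^*. \tag{A.2}$$

By the invariance of $\mathcal H$ recalled in Section 2.1, there is a constant matrix $A$ with $x\Phi=\Xi+\Phi A$. Multiply (A.1) by $x$. The limit $x\to\infty$ gives the first equation of (2.5), and the remaining terms give

$$(U-J)\Xi=\Phi(AV-VA)+\varepsilon\bar\Phi(\bar AG-GA).$$

The $2N$ columns of $\Phi$ and $\varepsilon\bar\Phi$ are linearly independent functions. Comparison with (A.2) therefore gives the other two equations of (2.5).

If some $\xi_j$ vanished, then $A_{kj}=0$ for $k\neq j$, and so $(x-A_{jj})\Phi_j=0$. This is impossible. By Proposition 1, the pair $(A,\Xi)$ has the form (2.4) at $t=0$, and (A.2) is (2.9).

A rational datum has only one solution with $\mathbf m-\mathbf m_0\in C(\mathbb R;H^s)$ for all $s$ [6, Theorem 1.2]. That solution is therefore (2.13). $\square$

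## Appendix B. Proof of Proposition 7

Let $g_1\ge g_2\ge\cdots$ be the singular values of $\Gamma$. For $k\in\mathbb Z^n\setminus\{0\}$, let $O_k$ be the set of smooth maps with

$$g_n>0,\qquad \sum_{j\le n}k_j\sqrt{1-g_j^2}\ne0 .$$

Each $O_k$ is open. A map lying in all of them is nonresonant, since $|v_j|=\sqrt{1-g_j^2}$. By Baire's theorem, it suffices to show that each $O_k$ is dense.

Let $\mathcal P_N$ be the set of $\mathbb C^2$-valued polynomials $p(z)$ of degree at most $N$ with no zero on the unit circle. It is open and connected, because its complement is a closed semialgebraic set of real codimension at least three. Put $U_p=2pp^*/|p|^2-1$.

Every smooth $U$ has a smooth nonvanishing eigenvector with eigenvalue $1$. Approximate this eigenvector by a trigonometric polynomial and multiply by a power of $z$. This shows that the maps $U_p$, with $p\in\mathcal P_N$ and $N\ge n$, are dense in $C^\infty(\mathbb T;\mathbb S^2)$.

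The polynomial matrix $\Psi=(p,\ z^N\varepsilon\bar p)$ satisfies $U_p\Psi=\Psi J$, so $\Gamma$ vanishes on $\Psi L^2_+$. This subspace has codimension $N$, because $\det\Psi=-z^N|p|^2$ has winding number $N$. Hence $\Gamma$ has rank at most $N$. Define

$$F(p)=g_1^2\cdots g_N^2\ \prod_{\pi,\pm}\ \Bigl(\sum_{j\le n}\pm k_j\sqrt{1-g_{\pi(j)}^2}\Bigr),$$

where the product runs over all permutations $\pi$ of $\{1,\dots,N\}$ and all choices of the $n$ signs. This is a symmetric polynomial in $g_1^2,\dots,g_N^2$, hence a polynomial in the traces of powers of $\Gamma^*\Gamma$. So $F$ is real-analytic on $\mathcal P_N$.

To see that $F\not\equiv0$, take an $N$-soliton profile with rationally independent velocities. Write its eigenvector with eigenvalue $1$ as a polynomial in $x$ of degree $d$ with coprime components. The least common denominator of $U$ then has degree $2d$. By (2.9) it divides $\det(x-A)\det(x-\bar A)$, so $d\le N$. The change of variable $z=(x-i)/(x+i)$ preserves the velocities and turns this profile into some $U_p$ with $p\in\mathcal P_N$ and $F(p)\ne0$.

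Thus $F\ne0$ on a dense subset of $\mathcal P_N$, and on that subset $U_p\in O_k$. $\square$
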